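\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\IS}{\mathscr{IS}}
\newcommand{\GIS}{G\mathscr{IS}}
\newcommand{\cofrep}{\widehat{c}\,}
\newcommand{\lmod}{\text{--mod}}
\DeclareMathOperator{\ho}{Ho}

\title{Splitting Rational Equivariant Spectra\\ by an Explicit Inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Barnes proved that an orthogonal decomposition of the rational
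sphere splits the model category of rational $G$-spectra as a product of
localisations. We give a proof in a few lines by writing down a homotopy
inverse to the diagonal functor. The argument needs neither stability nor a
finite number of summands. We also give short proofs of the two applications:
the algebraic model for finite groups and the splitting for $O(2)$.
\end{abstract}

\section{Introduction}

\subsection{Splitting Equivariant Cohomology Theories}

Let $G$ be a compact Lie group. Rational $G$-equivariant cohomology theories
are represented by the objects of a monoidal model category $\GIS_\qq$. A
classification of them usually starts by cutting this category into pieces
which can be studied one at a time. The tool for this is the splitting theorem
of Barnes' thesis, \cite[Theorem 3.2.4]{bar08}, on which the thesis bases both
its treatment of finite groups and its study of $O(2)$.

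\begin{thm}[\ref{thm:G}]
Suppose that the sphere spectrum is rationally equivalent to a wedge
$\bigvee_{i\in I}E_i$ of cofibrant $G$-spectra or based $G$-spaces, and that
$E_i\wedge E_j$ is rationally acyclic whenever $i\neq j$. Then the diagonal and
product functors form a strong symmetric monoidal Quillen equivalence
\[
\Delta:\GIS_\qq\rightleftarrows\prod_{i\in I}L_{E_i}\GIS_\qq:\textstyle\prod .
\]
\end{thm}

\subsection{Existing Work}

The proof in \cite{bar08} studies the right adjoint, and so has to understand
fibrant replacement in each localisation. It turns the $E_i$ into idempotents
of the Burnside ring, compares $E_i$ with a mapping telescope and calculates
the homotopy groups of a local object from a $\lim^1$ sequence.

The shortest model category proof that we know of is Barnes' later one,
\cite[Theorem 4.4]{bar09a}, which is the version used in \cite{ked17} and
\cite{bk20}. It applies to any stable monoidal model category. It still uses
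telescopes, the $\lim^1$ sequence and local objects, as well as the agreement
of finite wedges with finite products.

The underlying algebra is classical: orthogonal idempotents summing to $1$
split a module category, and $(M_i)\mapsto\bigoplus_i e_iM_i$ reassembles the
pieces. There are related decompositions of additive monoidal categories in
\cite[Section 2]{bd} and of prestable monoidal $\infty$-categories in
\cite[Proposition 5.14]{lia26}. For equivariant homotopy categories the
splittings go back to \cite[Appendix A]{gm95} and \cite{gre98}. Mandell and May
\cite[Chapter IV, Section 6]{mm02} describe the homotopy category of a
localisation at a family by smashing with a universal space.

\subsection{Contents of this Paper}

\subsubsection*{The Splitting}
Our observation is that the classical formula can be used directly on the model
categories. The functor
\[
\Psi\big((X_i)_{i\in I}\big)=\bigvee_{i\in I}E_i\wedge X_i
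\]
preserves weak equivalences between cofibrant objects by the very definition of
an $E_i$-equivalence. The two hypotheses of the theorem then say that it is a
homotopy inverse to $\Delta$. Although $\Psi$ is not the right adjoint of
$\Delta$, this is enough to make $\Delta$ a Quillen equivalence.

Thus idempotents, telescopes, local objects and homotopy groups all disappear
from the proof. So do the assumptions, made in \cite{bar08} and \cite{bar09a},
that the category is stable and that $I$ is finite.

\subsubsection*{The Finite Case}
For finite $G$ the thesis goes on to compare $\GIS_\qq$ with
$\prod_{(H)}dg\,\qq W_GH\lmod$, reproving \cite[Example 5.1.2]{ss03}. We obtain
this from one further adjunction for each $H$, together with the known case of
the trivial group. The idea is that of K\c{e}dziorek \cite{ked17}, who replaced
Morita theory by a chain of change of groups functors. We collapse that chain
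to a single step and check it with geometric fixed points, as in Wimmer's
$\infty$-categorical treatment \cite{wim19}. Those two papers also compare
monoidal structures, which neither the thesis nor we do for the algebraic model.

\subsubsection*{The $O(2)$ Case}
We recover the splitting of rational $O(2)$-spectra into cyclic and dihedral
parts by the usual transfer argument. We do not revisit the further study of
the cyclic part in \cite[Chapters 7--9]{bar08}.

\subsection{Organisation of the Paper}
Section \ref{sec:loc} fixes definitions and Section \ref{sec:split} proves the
splitting theorem. Sections \ref{sec:finite} and \ref{sec:O2} contain the
applications and are not needed for that proof. No result of \cite{bar08} or
\cite{bar09a} is assumed anywhere.

\section{Localisations}\label{sec:loc}

We recall the little model category theory that we need and set up the
adjunction. Let $(\ccal,\wedge,\sph)$ be a pointed symmetric monoidal model
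category, as in \cite[Definition 4.2.6]{hov99}. The unit need not be cofibrant.
We write $\cofrep\sph\to\sph$ for its cofibrant replacement, so the unit axiom
says that $\cofrep\sph\wedge X\to X$ is a weak equivalence for cofibrant $X$.
Products of model categories carry the factorwise model structure. We use two
standard facts.

\begin{itemize}
\item[(M1)] A left Quillen functor preserves weak equivalences between
cofibrant objects \cite[Lemma 1.1.12]{hov99}. In particular, wedges and smash
products of cofibrant objects are cofibrant and are homotopy invariant.
\item[(M2)] The homotopy category of a model category is equivalent to the
category obtained from its cofibrant objects by inverting the weak
equivalences. A Quillen pair is a Quillen equivalence if and only if its left
adjoint induces an equivalence between these categories
\cite[Propositions 1.2.3 and 1.3.13]{hov99}.
\end{itemize}

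\begin{definition}
Let $E$ be cofibrant in $\ccal$. A map $f$ is an \textbf{$E$-equivalence} if
$E\wedge f$ is a weak equivalence. If the $E$-equivalences and the cofibrations
of $\ccal$ form a model structure, we call it the \textbf{localisation}
$L_E\ccal$.
\end{definition}

The next lemma is routine, and is also found in \cite{bar08} and \cite{bar09a}.

\begin{lemma}\label{lem:pair}
Let $\{E_i\}_{i\in I}$ be cofibrant objects whose localisations exist. Every
weak equivalence of $\ccal$ is an $E_i$-equivalence, each $L_{E_i}\ccal$ is a
symmetric monoidal model category, and there is a strong symmetric monoidal
Quillen pair
\[
\Delta:\ccal\rightleftarrows\prod_{i\in I}L_{E_i}\ccal:\textstyle\prod .
\]
\end{lemma}
\begin{proof}
The functor $E_i\wedge-$ preserves acyclic cofibrations, and $\ccal$ and
$L_{E_i}\ccal$ have the same acyclic fibrations. The first claim follows by
factorisation, and with it the unit axiom for $L_{E_i}\ccal$. The pushout
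product axiom follows from $E_i\wedge(f\square g)\cong(E_i\wedge f)\square g$
and symmetry. Finally, $\Delta$ preserves cofibrations, weak equivalences,
smash products and the unit.
\end{proof}

\section{The Splitting}\label{sec:split}

We prove the theorem for a general $\ccal$ and then specialise to $G$-spectra.

\begin{theorem}\label{thm:split}
Let $\{E_i\}_{i\in I}$ be any set of cofibrant objects of $\ccal$ whose
localisations exist. Assume that $\bigvee_iE_i\cong\sph$ in $\ho\ccal$ and that
$E_i\wedge E_j\simeq *$ for $i\neq j$. Then the pair $(\Delta,\prod)$ of Lemma
\ref{lem:pair} is a Quillen equivalence. On cofibrant objects, a homotopy
inverse to $\Delta$ is given by
\[
\Psi(X_\bullet)=\bigvee_{j\in I}E_j\wedge X_j .
\]
\end{theorem}
\begin{proof}
We work with cofibrant objects throughout. By (M1), $\Psi$ preserves weak
equivalences. By (M2), it suffices to join each of $\Psi\Delta$ and
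$\Delta\Psi$ to the identity by a zig-zag of natural weak equivalences.

Put $E=\bigvee_jE_j$ and let $\cofrep\sph\to T$ be an acyclic cofibration with
$T$ fibrant. The isomorphism $E\cong\sph$ is represented by a weak equivalence
$E\to T$. Hence we have natural weak equivalences
\begin{equation}\label{eq:one}
\Psi\Delta X=E\wedge X\longrightarrow T\wedge X
\longleftarrow\cofrep\sph\wedge X\longrightarrow X .
\end{equation}

For any family $X_\bullet$, the inclusion of the summand
$E_i\wedge X_i\to\Psi(X_\bullet)$ is an $E_i$-equivalence, because
$E_i\wedge E_j\wedge X_j\simeq *$ for $j\neq i$. Apply this both to $X_\bullet$
and to the constant family $\Delta X_i$, to obtain natural $E_i$-equivalences
\begin{equation}\label{eq:two}
\Psi(X_\bullet)\longleftarrow E_i\wedge X_i\longrightarrow\Psi\Delta X_i .
\end{equation}
Following (\ref{eq:two}) by (\ref{eq:one}) joins $\Psi(X_\bullet)$ to $X_i$ by
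$E_i$-equivalences. As $i$ varies, this is the required zig-zag from
$\Delta\Psi(X_\bullet)$ to $X_\bullet$.
\end{proof}

\begin{corollary}\label{cor:maps}
Keep the assumptions of Theorem \ref{thm:split}.
\begin{enumerate}
\item[(i)] For cofibrant $X$ and $Y$ there are natural isomorphisms
\[
[X,Y]^{L_{E_i}\ccal}\cong[E_i\wedge X,E_i\wedge Y]^\ccal,\qquad
[X,Y]^\ccal\cong\prod_{i\in I}[E_i\wedge X,E_i\wedge Y]^\ccal .
\]
\item[(ii)] If $Y$ is fibrant in $L_{E_i}\ccal$, then $E_j\wedge Y\simeq *$ for
all $j\neq i$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $Y[i]$ be the family with $Y$ in place $i$ and $*$ elsewhere. Both $\Psi$
and $\Delta$ are fully faithful on homotopy categories, and
$\Psi(Y[i])=E_i\wedge Y$. This gives (i). In (ii) the family $Y[i]$ is fibrant
with product $Y$. So the adjoint $\Delta\cofrep Y\to Y[i]$ of the weak
equivalence $\cofrep Y\to Y$ is a weak equivalence. Its $j$-th component is
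$\cofrep Y\to *$.
\end{proof}

Now let $G$ be a compact Lie group. Orthogonal $G$-spectra on a complete
universe form a symmetric monoidal model category $\GIS$
\cite[Chapter III, Theorem 4.2 and Proposition 7.5]{mm02}, and $L_E\GIS$ exists
for every cofibrant $E$ \cite[Chapter IV, Theorem 6.3]{mm02}. Let $S^0\qq$ be a
cofibrant rational sphere spectrum. The model category of
\textbf{rational $G$-spectra} is $\GIS_\qq=L_{S^0\qq}\GIS$. Its weak
equivalences are the maps inducing isomorphisms on $\pi_*^H(-)\otimes\qq$ for
all closed subgroups $H$.

\begin{theorem}\label{thm:G}
Let $\{E_i\}_{i\in I}$ be cofibrant $G$-spectra or cofibrant based $G$-spaces.
Assume that $\bigvee_iE_i$ is rationally equivalent to $\sph$ and that
$E_i\wedge E_j$ is rationally acyclic for $i\neq j$. Then there is a strong
symmetric monoidal Quillen equivalence
\[
\Delta:\GIS_\qq\rightleftarrows\prod_{i\in I}L_{E_i}\GIS_\qq:\textstyle\prod .
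\]
\end{theorem}
\begin{proof}
Replace any spaces by their suspension spectra. By Lemma \ref{lem:pair},
$\GIS_\qq$ is a symmetric monoidal model category. Its localisation at $E_i$
exists, since it is $L_{S^0\qq\wedge E_i}\GIS$. Apply Theorem \ref{thm:split}.
\end{proof}

\begin{corollary}\label{cor:idem}
If $1=e_1+\dots+e_n$ is a sum of orthogonal idempotents in the rational
Burnside ring $A(G)\otimes\qq=[\sph,\sph]^G_\qq$, then Theorem \ref{thm:G}
applies to cofibrant models of their images $e_i\sph$.
\end{corollary}
\begin{proof}
Idempotents split in a triangulated category with countable coproducts
\cite[Proposition 3.2]{bn93}, so $\sph\cong\bigvee_ie_i\sph$. The object
$e_i\sph\wedge e_j\sph$ is the image of $e_i\wedge e_j=e_ie_j$, which is zero
for $i\neq j$.
\end{proof}

\begin{rmk}
In \cite[Section 3.3]{bar08} the splitting is carried over to the positive model
structure, to EKMM $S$-modules and to modules over a rational sphere. Since we
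did not require a cofibrant unit, Theorem \ref{thm:split} applies to each of
these models as it stands.
\end{rmk}

\begin{rmk}
Infinite splittings do occur when the unit is not compact. Let $\ccal$ be
non-equivariant spectra localised at the Moore spectrum $M(\qq/\zz)$. In
$\ho\ccal$ the unit is $\bigvee_p\Sigma^{-1}M(\zz/p^\infty)$, and distinct
summands have trivial smash product. Theorem \ref{thm:split} splits $\ccal$ as
the product of the $p$-complete categories. This is a model category form of
the description of profinite completion in \cite{bou79}.
\end{rmk}

\section{The Algebraic Model for Finite Groups}\label{sec:finite}

Let $G$ be finite. We identify each piece of the splitting with rational
spectra carrying an action of a Weyl group, and then pass to chain complexes.

For $K\leqslant G$, let $\mathscr{P}$ be the family of proper subgroups of $K$
and let $E\mathscr{P}_+\to S^0\to\widetilde{E}\mathscr{P}$ be the usual cofibre
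sequence of $K$-spaces. The \textbf{rational geometric homotopy groups} of a
$G$-spectrum $Y$ are
\[
\Phi^K_*Y=\pi_*^K(\widetilde{E}\mathscr{P}\wedge Y)\otimes\qq .
\]
They form a homology theory which, up to isomorphism, depends only on the
conjugacy class of $K$. Write $Y^K$ for the point-set fixed point spectrum.
There are natural maps
\[
\pi_*(Y^K)\otimes\qq\longrightarrow\pi_*^K(Y)\otimes\qq\longrightarrow\Phi^K_*Y ,
\]
whose composite we call $\phi_Y$. We take the following from
\cite[Chapter V, Sections 3 and 4]{mm02} and, for the last item,
\cite[Chapter V, Section 2]{lms86}.

\begin{itemize}
\item[(G1)] If $Y$ is fibrant in $\GIS$, then $\pi_*(Y^K)\to\pi_*^K(Y)$ is an
isomorphism.
\item[(G2)] For a based $G$-CW complex $A$, the inclusion of $A^K$ induces an
isomorphism $\pi_*(\Sigma^\infty A^K)\otimes\qq\to\Phi^K_*\Sigma^\infty A$.
\item[(G3)] For cofibrant $X$ and $Y$,
$\Phi^K_*(X\wedge Y)\cong\Phi^K_*X\otimes\Phi^K_*Y$.
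\item[(G4)] The actions on the groups $\Phi^K_0\sph=\qq$ give an isomorphism of
rings $A(G)\otimes\qq\cong\prod_{(K)}\qq$.
\end{itemize}

Let $e_H$ be the idempotent of the factor $(H)$ and let $E_H$ be a cofibrant
model of $e_H\sph$. Thus $\Phi^K_*E_H$ is $\qq$ in degree zero if $K$ is
conjugate to $H$, and vanishes otherwise.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item[(i)] If $\Phi^J_*Y=0$ for all proper subgroups $J$ of $K$, then the map
$\pi_*^K(Y)\otimes\qq\to\Phi^K_*Y$ is an isomorphism.
\item[(ii)] A map $f$ is a weak equivalence of $L_{E_H}\GIS_\qq$ if and only if
$\Phi^H_*f$ is an isomorphism.
\item[(iii)] If $Y$ is fibrant in $L_{E_H}\GIS_\qq$, then
$\phi_Y\colon\pi_*(Y^H)\otimes\qq\to\Phi^H_*Y$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By induction on the order of $K$, the groups
$\pi_*^K(K/J_+\wedge Y)\cong\pi_*^J(Y)$ vanish rationally for every proper $J$.
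The space $E\mathscr{P}$ is built from cells of these orbit types, so
$\pi_*^K(E\mathscr{P}_+\wedge Y)\otimes\qq=0$.

(ii) By (i), a $G$-spectrum is rationally acyclic exactly when all of its groups
$\Phi^K_*$ vanish. By (G3), $E_H\wedge Z$ is therefore rationally acyclic exactly
when $\Phi^H_*Z=0$. Take $Z$ to be a cofibrant model of the cofibre of $f$.

(iii) A proper subgroup $J$ of $H$ is not conjugate to $H$. Hence $E_J\wedge Y$
is rationally acyclic by Corollary \ref{cor:maps}(ii), and so $\Phi^J_*Y=0$. Now
use (i) and (G1).
\end{proof}

Fix $H$ and put $W=W_GH=N_GH/H$. Let $\IS_\qq$ be the model category of rational
orthogonal spectra. We write $\IS_\qq[W]$ for its category of $W$-objects, with
the underlying weak equivalences and fibrations. Let $i_*\colon\IS\to\GIS$ be
the left adjoint of $(-)^G$. It is a strong monoidal left Quillen functor
\cite[Chapter V, Sections 1 and 3]{mm02}, and it takes the rational sphere to
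the rational sphere.

\begin{proposition}\label{prop:weyl}
The functor $FX=G/H_+\wedge_Wi_*X$ is the left adjoint of a Quillen equivalence
\[
F:\IS_\qq[W]\rightleftarrows L_{E_H}\GIS_\qq:(-)^H .
\]
\end{proposition}
\begin{proof}
After forgetting the $W$-action, $(-)^H$ has the left adjoint
$G/H_+\wedge i_*(-)$, which is a left Quillen functor
$\IS_\qq\to\GIS_\qq\to L_{E_H}\GIS_\qq$. So $(-)^H$ preserves fibrations and
acyclic fibrations, and we have a Quillen pair. Let $\eta$ be its unit.

For cofibrant $X$ consider the natural map
\[
\theta_X=\phi_{FX}\circ\eta_*\colon\pi_*(X)\otimes\qq\longrightarrow\Phi^H_*(FX).
\]
Since $F$ preserves wedges and mapping cones, $\theta$ is a transformation of
homology theories. For $X=\Sigma^\infty W_+$ we have $FX=\Sigma^\infty G/H_+$
and $(G/H)^H=W$, so $\theta_X$ is the isomorphism of (G2). This object generates
$\ho\IS_\qq[W]$, hence $\theta_X$ is an isomorphism for every cofibrant $X$.

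Now take $X$ cofibrant, $Y$ fibrant and a map $f\colon FX\to Y$ with adjoint
$g\colon X\to Y^H$. Naturality of $\phi$ gives
\[
\phi_Y\circ g_*=\Phi^H_*(f)\circ\theta_X .
\]
Both $\theta_X$ and $\phi_Y$ are isomorphisms, the latter by Lemma
\ref{lem:geom}(iii). By Lemma \ref{lem:geom}(ii), $f$ is a weak equivalence if
and only if $g$ is. This is the definition of a Quillen equivalence.
\end{proof}

\begin{theorem}\label{thm:finite}
For a finite group $G$, zig-zags of Quillen equivalences join $L_{E_H}\GIS_\qq$
to $dg\,\qq W_GH\lmod$ for each $H$, and join $\GIS_\qq$ to
$\prod_{(H)\leqslant G}dg\,\qq W_GH\lmod$. Here chain complexes have the
projective model structure.
\end{theorem}
\begin{proof}
We quote the non-equivariant case: $\IS_\qq$ is joined to $dg\,\qq\lmod$ by a
zig-zag of Quillen equivalences between cofibrantly generated model categories.
One passes to rational symmetric spectra by \cite{mmss01}, extends scalars along
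the rational equivalence $\sph\to H\qq$, and compares $H\qq$-modules with chain
complexes by \cite{shi07}. A Quillen equivalence of cofibrantly generated model
categories induces one on $W$-objects, with the underlying weak equivalences and
fibrations \cite[Theorems 11.6.1 and 11.6.5]{hir03}. So $\IS_\qq[W]$ is joined to
$dg\,\qq W\lmod$, and Proposition \ref{prop:weyl} gives the first statement. For
the second, take the product over $(H)$ and use Corollary \ref{cor:idem}.
\end{proof}

\section{Cyclic and Dihedral Spectra}\label{sec:O2}

We check the hypotheses of Theorem \ref{thm:G} for $O(2)$. The same argument
works for any compact Lie group $G$ with an open normal subgroup $N$, so we give
it in that form. Put $W=G/N$, a finite group, and regard
\[
EW_+\overset{\varepsilon}{\longrightarrow}S^0\longrightarrow\widetilde{E}W
\]
as a cofibre sequence of $G$-spaces.

\begin{lemma}\label{lem:transfer}
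The $G$-space $EW_+\wedge\widetilde{E}W$ is weakly contractible, and
$EW_+\vee\widetilde{E}W$ is rationally equivalent to $\sph$.
\end{lemma}
\begin{proof}
If $K\leqslant N$ then $(\widetilde{E}W)^K$ is contractible, and otherwise
$(EW_+)^K$ is a point. This proves the first claim.

Embed $W$ in its real regular representation. The Pontryagin--Thom collapse,
followed by $W\to EW$, gives a stable $G$-map $\rho\colon\sph\to EW_+$. After
restriction to $N$, the map $\varepsilon$ is an equivalence and $\varepsilon\rho$
is multiplication by $|W|$. So the cofibre $Z$ of the self-map $\rho\varepsilon$
of $EW_+$ is rationally acyclic as an $N$-spectrum.

The space $EW$ is built from cells of type $G/N$, hence $EW_+\wedge Z$ is
rationally acyclic. By the first claim, so is $\widetilde{E}W\wedge Z$. Thus $Z$
is rationally acyclic and $\rho\varepsilon$ is a rational equivalence. It follows
that $\varepsilon$ is a split monomorphism in $\ho\GIS_\qq$, so the cofibre
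sequence splits.
\end{proof}

Take $G=O(2)$ and $N=SO(2)$. The localisations at $EW_+$ and $\widetilde{E}W$ are
Barnes' categories of \textbf{cyclic} and \textbf{dihedral} spectra. Lemma
\ref{lem:transfer}, Theorem \ref{thm:G} and Corollary \ref{cor:maps}(i) now give
the splitting of \cite[Chapter 6]{bar08}.

\begin{theorem}\label{thm:O2}
There is a strong symmetric monoidal Quillen equivalence
\[
\Delta:O(2)\IS_\qq\rightleftarrows
L_{EW_+}O(2)\IS_\qq\times L_{\widetilde{E}W}O(2)\IS_\qq:\textstyle\prod ,
\]
and there is a natural isomorphism
\[
[X,Y]^{O(2)}_\qq\cong[EW_+\wedge X,EW_+\wedge Y]^{O(2)}_\qq\oplus
[\widetilde{E}W\wedge X,\widetilde{E}W\wedge Y]^{O(2)}_\qq .
\]
\end{theorem}

\end{document}
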